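\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\newtheorem{assumption}{A\hspace{-3pt}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{note}{Note}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}

\title{Sharp Wasserstein Bias Of The Unadjusted Langevin Algorithm For Discontinuous Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the unadjusted Langevin algorithm has stepsize bias of order $1$ in every Wasserstein-$p$ distance, for every $\mu$-strongly convex potential whose gradient obeys a growth bound $m+L|x-x^*|$. No continuity of the gradient is assumed. The bound is explicit up to a factor depending only on $p$, and we prove a corresponding lower bound. When $d\geq2$ and $L/\mu\geq 2$ is bounded, the worst-case bias has exact order
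\[
(\mu\beta)^{-1/2}\min\{\epsilon,\sqrt{\epsilon}\},\qquad \epsilon=\gamma(\beta m^2+\mu d),
\]
jointly in the stepsize $\gamma$, the inverse temperature $\beta$, the dimension $d$, $\mu$ and $m$. Thus the loss of smoothness costs nothing in the order of the stepsize, but it costs a factor $\sqrt d$, and the order drops to $1/2$ at low temperature.
\end{abstract}

\section{Introduction}
Let $U:\R^d\to\R$ be a potential and $\beta>0$ an inverse temperature. The Gibbs measure $\pi_\beta\propto e^{-\beta U}$ is invariant for the overdamped Langevin SDE
\begin{equation}\label{eq:sde}
dY_t=-\nabla U(Y_t)\,dt+\sqrt{2/\beta}\,dB_t,
\end{equation}
where $B$ is a Brownian motion. It is often sampled with the unadjusted Langevin algorithm (ULA)
\begin{equation}\label{eq:ula}
x_{n+1}=x_n-\gamma\nabla U(x_n)+\sqrt{2\gamma/\beta}\,z_{n+1},\qquad x_0=\xi,
\end{equation}
where the $z_n$ are independent standard Gaussians, independent of $\xi$. We study the bias of \eqref{eq:ula} for strongly convex $U$. If $\nabla U$ is $L$-Lipschitz, the classical bound in $W_2$ has order $1/2$ in $\gamma$ \cite{DM}. Pedrotti and Whalley \cite{PW} recently improved it to $6\gamma L\sqrt{d/\mu}$ at $\beta=1$.

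For discontinuous gradients, Johnston and Sabanis \cite{JS} proved for all $p\geq1$ and $\gamma<\gamma_0<\mu/(2L^2)$ that
\begin{equation}\label{eq:JS}
W_p(\pi_\beta,\mathcal L(x_n))\leq e^{-\mu\gamma n}W_p(\pi_\beta,\mathcal L(\xi))+c\gamma^{1/2},
\end{equation}
provided $\nabla U$ is piecewise Lipschitz with jumps on finitely many compact $C^3$ hypersurfaces. Under a linear growth bound alone they obtained order $1/4$. Building on \cite{DMM}, Fr\"uhwirth and Habring \cite{FH} reached order $1/2$ under linear growth for $p=2$. Weaker convexity assumptions and tamed variants are treated in \cite{Leh,JLMS,LMS}.

Two further lines of work come close to order $1$. Xin and Zhang \cite{XZ1,XZ2} study the Moreau--Yosida smoothing of ULA for the sum of a smooth and a Lipschitz potential. In \cite{XZ2} they obtain order $1$ in $W_2$ up to logarithms, under an additional stepsize restriction. On bounded time intervals, Bencheikh and Jourdain \cite{BJ} obtain order $1$ in total variation up to a logarithm, for bounded drifts whose divergence is sufficiently integrable or, when $d=1$, a finite measure.

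In Theorem \ref{th:upper} we prove \eqref{eq:JS} with $\gamma$ in place of $\gamma^{1/2}$. We remove the piecewise Lipschitz hypothesis, allow all $\gamma\leq1/(2L)$, and give the constant explicitly up to a factor depending on $p$. In Theorem \ref{th:lower} we show that its dependence on $\gamma,\beta,d,\mu$ and $m$ cannot be improved.

The proof starts from the corrector of \cite{PW}, which goes back to \cite{Gor,KV}. It writes the quadrature error along a stationary solution of \eqref{eq:sde} as a martingale plus a telescoping sum. Across a discontinuity this martingale is too large to give order $1$. We use reversibility, in the spirit of \cite{LZ}, to replace it by a \emph{backward} martingale. A backward increment is centred given the current position, so it can be hidden in the next Gaussian increment at a cost quadratic in its size. The quadratic cost of centred perturbations under Gaussian noise has been used for other samplers in \cite{PaW,CCLZ}. Here we realise it as an exact coupling. The comparison process no longer solves \eqref{eq:sde}, but it has law $\pi_\beta$ at every time. The remaining error is a Bregman divergence of $U$, which convexity makes small on time average.

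One question remains open: the two theorems do not determine the dependence on $L/\mu$ when $m$ is small, see Remark \ref{rem:match}.

\subsection{Assumptions}
\begin{assumption}\label{A1}
\textbf{(Strong Convexity)} For some $\mu>0$ the function $U-\frac\mu2|\cdot|^2$ is convex on $\R^d$. We write $x^*$ for the minimiser of $U$.
\end{assumption}
\begin{assumption}\label{A2}
\textbf{(Linear Growth)} For some $m\geq0$ and $L>0$ one has $|\nabla U(x)|\leq m+L|x-x^*|$ at every point where $U$ is differentiable.
\end{assumption}
Every subgradient then obeys the same bound, and $L\geq\mu$. From now on $\nabla U$ is any Borel selection of the subdifferential. The hypotheses of either theorem of \cite{JS} imply \textbf{A}\ref{A1} and \textbf{A}\ref{A2} with the same $\mu$ and $L$ and some $m$. We assume nothing about $\xi$.

\subsection{Well-Posedness and Set-Up}\label{sec:setup}
Under these assumptions \eqref{eq:sde} has a unique strong solution from every starting point, and $\pi_\beta$ is invariant, see \cite{Zh,FH}. The stationary solution is reversible, as follows from the smooth case by mollifying $U$. Put
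\[
G=m+L\sqrt{\frac{d}{\mu\beta}},\qquad
\sB(G)=\min\Big\{\gamma G^2\sqrt{\frac\beta\mu},\;G\sqrt{\frac\gamma\mu}\Big\}.
\]
The substitution $x=x^*+\sqrt{\gamma/\beta}\,\tilde x$, $\tilde U(\tilde x)=\beta U(x)$ turns \eqref{eq:ula} into the same algorithm with $\gamma=\beta=1$. It replaces $(\mu,L,m,G)$ by $(\gamma\mu,\gamma L,\sqrt{\gamma\beta}\,m,\sqrt{\gamma\beta}\,G)$ and multiplies both $W_p$ and $\sB$ by $\sqrt{\beta/\gamma}$. In Sections \ref{sec:prelim}--\ref{sec:proofs} we therefore take $\gamma=\beta=1$, and for the upper bound $x^*=0$. For $\gamma\leq 1/(2L)$ the rescaled parameters satisfy
\begin{equation}\label{eq:norm}
\mu\leq L\leq\tfrac12,\qquad \sqrt\mu\leq G,\qquad L\sqrt d\leq\min\{G,G^2\},\qquad \sB(G)=\frac{\min\{G,G^2\}}{\sqrt\mu}.
\end{equation}

In these units write $g=\nabla U$ and $\pi=\pi_1$, and let $P_t=e^{t\cA}$ be the semigroup of \eqref{eq:sde}, which is self-adjoint on $L^2(\pi)$. Let $\sN$ be the standard Gaussian measure and $z\sim\sN$. The function
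\[
\Gamma(x)=G+L|x|
\]
is $L$-Lipschitz and dominates both $|g|$ and $G$.

A \emph{segment} is a continuous path $\omega=(Y_t)_{t\in[0,1]}$. Let $\PP_y$ be the law of the solution on $[0,1]$ started at $y$, and let $\PP=\int\PP_y\,\pi(dy)$. The time reversal $\check\PP_y$ of $\PP_y$ is a version of $\PP(\,\cdot\,|Y_1=y)$. On segments we define
\begin{gather*}
I^-=\int_0^{1/2}g(Y_t)\,dt,\qquad I^+=\int_{1/2}^1g(Y_t)\,dt,\qquad R=I^-+I^+-g(Y_{1/2}),\\
Z^-=Y_{1/2}-Y_0+I^-,\qquad Z^+=Y_1-Y_{1/2}+I^+,\qquad
\varrho=L\sup_{t\leq1}|Y_t-Y_0|,\qquad \Lambda=\Gamma(Y_0)+\varrho .
\end{gather*}
Under $\PP_y$ both $Z^\pm$ have law $\sN$, and $Z^+$ is independent of $(Y_t)_{t\leq1/2}$. Also $\Gamma(Y_t)\leq\Lambda$ for all $t\leq 1$, and $|I^-|+|I^+|\leq\Lambda$.

\subsection{Main Theorems}
\begin{thm}\label{th:upper}
Let \textbf{A}\ref{A1} and \textbf{A}\ref{A2} hold. For every $p\geq1$ there is $C_p$, depending only on $p$, such that for all $\beta>0$, $0<\gamma\leq1/(2L)$, $n\geq0$ and every initial condition $\xi$,
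\[
W_p(\pi_\beta,\mathcal L(x_n))\leq(1-\mu\gamma)^n\,W_p(\pi_\beta,\mathcal L(\xi))
+C_p\min\Big\{\gamma G^2\sqrt{\frac\beta\mu},\;G\sqrt{\frac\gamma\mu}\Big\}.
\]
\end{thm}

\begin{thm}\label{th:lower}
There are absolute constants $c>0$ and $d_0$ with the following property. Let $d\geq2$, $\beta>0$, $m\geq0$, $L\geq2\mu>0$ and $0<\gamma\leq1/(2L)$. Put $G_-=m+\sqrt{Ld/\beta}$ if $d\geq d_0$, and $G_-=m+\sqrt{\mu/\beta}$ otherwise. Then there is a potential satisfying \textbf{A}\ref{A1} and \textbf{A}\ref{A2} for which \eqref{eq:ula} has an invariant law $\pi_{\beta,\gamma}$, with finite moments of all orders, such that
\[
W_1(\pi_\beta,\pi_{\beta,\gamma})\geq c\,\sB(G_-).
\]
\end{thm}

\begin{rem}\label{rem:match}
Theorem \ref{th:upper} with $\xi\sim\pi_{\beta,\gamma}$ gives $W_p(\pi_\beta,\pi_{\beta,\gamma})\leq C_p\sB(G)$. The two bounds therefore match, for every $p$, if $L/\mu$ is bounded. They also match for arbitrary $L/\mu\geq2$ if $m\geq L\sqrt{d/(\mu\beta)}$. In general, for $d\geq d_0$, one has $G_-\leq G\leq\sqrt{L/\mu}\,G_-$. We expect Theorem \ref{th:upper} to hold with $m+\sqrt{Ld/\beta}$ in place of $G$, but we do not prove this.
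\end{rem}
\begin{rem}
Take $m=0$, $\mu=\beta=1$, $L=2$ and $\gamma d\leq1/2$. The worst-case bias is then of order $\gamma d$, whereas for Lipschitz gradients it is $O(\gamma\sqrt d)$ by \cite{PW}. The constant in \eqref{eq:JS} blows up as $\beta\to\infty$. For $m>0$ our theorems show that a first-order constant must grow like $\sqrt\beta$, and that the best order valid uniformly in $\beta\geq1$ is exactly $1/2$.
\end{rem}
\begin{rem}
It was suggested in \cite{JS} that the order in \eqref{eq:JS} cannot exceed $3/4$. That barrier concerns approximations driven by the same noise as the diffusion \cite{MY}, and it does not apply to $W_p$. We make no claim about the same-noise error, which \cite{JS} also bounds.
\end{rem}

\section{Preliminary Bounds}\label{sec:prelim}
\begin{note}
Throughout, $r\geq2$ is arbitrary and $\|\cdot\|_r$ is the $L^r$ norm, taken under $\PP$ for functions of a segment. The constant $C$ may change from line to line. It depends only on the exponents $r$ and $k$ under consideration, and never on $d,\mu,L,m$ or $U$.
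\end{note}

\begin{lemma}\label{lem:moments}
One has $P_t\Gamma\leq2\Gamma$, $\|\Lambda\|_r\leq CG$ and $\|\varrho\|_r\leq C\min\{G,G^2\}$.
\end{lemma}
\begin{proof}
Since $\langle g(x),x\rangle\geq\mu|x|^2$, It\^o's formula bounds the second moment of $Y_t$ started at $y$ by $|y|^2+d/\mu$. This gives the first claim. Integration by parts gives $\mu\,\pi(|x|^{2k+2})\leq(d+2k)\pi(|x|^{2k})$, so $\|\Gamma\|_{L^r(\pi)}\leq CG$. By the SDE and stationarity, $\|\varrho\|_r\leq CL(G+\sqrt d)$. Now use \eqref{eq:norm}.
\end{proof}

We measure the irregularity of $g$ by the Bregman divergence and two derived quantities:
\begin{gather*}
D_y(v)=U(y+v)-U(y)-\langle g(y),v\rangle,\qquad \Omega_y(\delta)=\sup_{|v|\leq\delta}D_y(v),\\
\Theta_y(\sigma)=ED_y(\sigma z)=EU(y+\sigma z)-U(y),\qquad \Theta(y)=\Theta_y(\sqrt2).
\end{gather*}
The functions $D_y$ and $\Theta_y$ are convex and nonnegative, and they vanish at $0$.

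\begin{lemma}\label{lem:convex}
For all $x,y,\hat y,v\in\R^d$ and $\delta\geq0$:
\begin{enumerate}[label=(\roman*)]
\item $\langle g(x)-g(y),y+v-x\rangle\leq D_y(v)$.
\item $D_y$ is $(2\Gamma(y)+L\delta)$-Lipschitz on $\{|v|\leq\delta\}$, and $D_y(v)\leq2\Gamma(y)|v|+\frac L2|v|^2$.
\item $D_y(v)\leq D_{\hat y}(y-\hat y+v)+D_{\hat y}(y-\hat y-v)$.
\item $\Omega_y(\delta)\leq2\Theta_y(\sqrt2\delta)$. If $\delta\geq\Gamma(y)$, then $E\Omega_{y+z}(\delta)\leq C(\delta^2\Theta(y)+\delta^4)$.
\item $ED_{y+z}(v)\leq|v|^2(\Gamma(y)+L|v|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), add the subgradient inequality at $x$, evaluated at $y+v$, to the one at $y$, evaluated at $x$. For (ii), note that $g(y+v)-g(y)$ is a subgradient of $D_y$ at $v$. For (iii), one has $D_y(v)\leq U(y+v)+U(y-v)-2U(y)$, and this second difference is unchanged when the tangent plane at $\hat y$ is subtracted from $U$.

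For (iv), let $e$ be a unit vector. Two applications of Jensen's inequality give
\[
\Theta_y(\sigma)\geq ED_y(\sigma\langle z,e\rangle e)\geq\tfrac12D_y\big(\sigma E|\langle z,e\rangle|\,e\big).
\]
The first bound follows because $E|\langle z,e\rangle|\geq1/\sqrt2$. If $\delta\leq1/\sqrt2$, convexity of $\Theta_y$ gives
\[
E\Theta_{y+z}(\sqrt2\delta)=\Theta_y(\sqrt{1+2\delta^2})-\Theta_y(1)\leq\frac{\delta^2}{\sqrt2-1}\Theta(y).
\]
If $\delta>1/\sqrt2$, then (ii) and $E\Gamma(y+z)\leq2\Gamma(y)\leq2\delta$ give $E\Omega_{y+z}(\delta)\leq5\delta^2\leq10\delta^4$.

For (v), let $\bar U=EU(\cdot+z)$. The left side equals $\bar U(y+v)-\bar U(y)-\langle\nabla\bar U(y),v\rangle$, and
\[
\partial_e^2\bar U(x)=E[\langle z,e\rangle\langle g(x+z),e\rangle]\leq\Gamma(x)+L\sqrt d\leq2\Gamma(x).\qedhere
\]
\end{proof}

The next lemma is a substitute for the identity $\pi(\Delta U)=\pi(|g|^2)$. Put
\[
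\mathcal E=\tfrac12\EE|g(Y_1)-g(Y_0)|^2=\langle g,(I-P_1)g\rangle_{L^2(\pi)}.
\]
By Lemma \ref{lem:moments}, $\mathcal E\leq CG^2$.

\begin{lemma}\label{lem:fb}
Let $G\leq1$. Then $\mathcal E\leq CG^3$. Moreover $\Theta(Y_0)\leq H^{f}+H^{b}+H^{0}$ for functions of a segment satisfying
\[
\EE[H^f|Y_0]=\EE[H^b|Y_1]=0,\qquad\|H^f\|_r+\|H^b\|_r\leq CG,\qquad\|H^0\|_r\leq CG^2.
\]
\end{lemma}
\begin{proof}
Let $A=-\langle g(Y_0),Y_1-Y_0\rangle$, and let $\check A$ be $A$ evaluated on the reversed segment. Since $Y_1-Y_0=Z^-+Z^+-I^--I^+$, one has $\|A\|_r\leq CG$ and $\|\EE[A|Y_0]\|_r\leq CG^2$. Also
\[
A+\check A=\langle g(Y_1)-g(Y_0),Y_1-Y_0\rangle\geq D_{Y_0}(Y_1-Y_0).
\]
Lemma \ref{lem:convex}(ii) gives $D_{Y_0}(Z^-+Z^+)\leq A+\check A+3\Lambda^2$, and so
\begin{equation}\label{eq:Theta}
\Theta(y)\leq\EE_y[A+\check A+3\Lambda^2].
\end{equation}
The second claim follows with $H^f=\EE[\check A|Y_0]-\check A$, $H^b=\check A-\EE[\check A|Y_1]$ and $H^0=\EE[\check A|Y_1]+\EE[A+3\Lambda^2|Y_0]$.

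Taking the supremum over unit vectors $v$ in Lemma \ref{lem:convex}(i) and using (iv), we get $|g(Y_1)-g(Y_0)|\leq2\Theta(Y_0)+A+\check A$. By reversibility and \eqref{eq:Theta},
\[
\mathcal E\leq\EE\big[\Gamma(Y_0)|g(Y_1)-g(Y_0)|\big]\leq3\EE[\Gamma(Y_0)(A+\check A)]+CG^3.
\]
Finally $\EE[\Gamma(Y_0)(A+\check A)]=2\EE[\Gamma(Y_0)A]+\EE[(\Gamma(Y_1)-\Gamma(Y_0))A]\leq CG^3$, since $|\Gamma(Y_1)-\Gamma(Y_0)|\leq\varrho$.
\end{proof}

We now solve the Poisson equation for the quadrature error $R$. The spectral formula is the midpoint version of the one in \cite{PW}. The additional ingredient we need is a tail bound.

\begin{lemma}\label{lem:corrector}
There is a Borel map $\chi:\R^d\to\R^d$ with $\chi(y)-P_1\chi(y)=\EE_yR$ for $\pi$-a.e.\ $y$, such that $\|\chi\|_{L^r(\pi)}\leq CG$ and, for all $k\in\mathbb N$ and $K\geq1$,
\begin{equation}\label{eq:tail}
\pi\big(|\chi|^2\,1_{\{|\chi|>K\Gamma\}}\big)\leq CK^{-k}\mathcal E.
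\end{equation}
\end{lemma}
\begin{proof}
Let
\[
\psi(\lambda)=\frac1\lambda-\frac1{2\sinh(\lambda/2)},\qquad\chi=\psi(-\cA)g.
\]
The function $\psi$ and each of its derivatives are bounded on $[0,\infty)$, and $\psi(0)=0$. The Poisson equation holds because $(1-e^{-\lambda})\psi(\lambda)=\int_0^1e^{-\lambda t}dt-e^{-\lambda/2}$. Since $\psi(\lambda)^2\leq C(1-e^{-\lambda})$, we have $\pi(|\chi|^2)\leq C\mathcal E$. This proves \eqref{eq:tail} for bounded $K$.

For $h>0$,
\[
\psi(\lambda+h)=\int_0^\infty e^{-(\lambda+h)t}dt-\sum_{i\geq0}e^{-(\lambda+h)(i+1/2)}
\]
is the Laplace transform of a signed measure of total variation at most $2/h$. By Lemma \ref{lem:moments}, $|\psi(h-\cA)g|\leq4\Gamma/h$ almost everywhere. Consider the $k$th difference
\[
\psi_K(\lambda)=\sum_{i=0}^k(-1)^i\binom ki\psi(\lambda+i/K),
\]
which satisfies $|\psi_K|+|\psi_K'|\leq CK^{-k}$. Write $\chi=\chi'+\chi''$, where $\chi''=\psi_K(-\cA)g-\psi_K(0)g$. By the spectral theorem $\pi(|\chi''|^2)\leq CK^{-2k}\mathcal E$. The part $\chi'$ is a combination of $g$ and the $\psi(i/K-\cA)g$ with $1\leq i\leq k$, so $|\chi'|\leq CK\Gamma$. Where $|\chi|>2CK\Gamma$ one has $|\chi|\leq2|\chi''|$, and \eqref{eq:tail} follows.

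As $\Gamma\geq G$ and $\mathcal E\leq CG^2$, the bound \eqref{eq:tail} gives $\pi(|\chi|>K\Gamma)\leq CK^{-k}$ for every $k$. H\"older's inequality then yields $\|\chi\|_{L^r(\pi)}\leq CG$.
\end{proof}

\section{Coupling Bounds}\label{sec:coupling}
In Lemma \ref{lem:absorb} we show how a bounded backward martingale difference is absorbed by the next Gaussian increment. In Proposition \ref{prop:recursion} we use this to couple ULA with a stationary process. In Lemmas \ref{lem:step} and \ref{lem:window} and Proposition \ref{prop:bregman} we control the resulting error in the drift.

We first split $R$. The function
\[
F=R+\chi(Y_0)+\chi(Y_1)
\]
is invariant under time reversal. It satisfies $\|F\|_r\leq CG$ and $\EE_yF=2\chi(y)$ for $\pi$-a.e.\ $y$. Let $a>0$ be a small absolute constant, fixed in Lemma \ref{lem:absorb}. Put $\cG=\{y:\EE_y|F|^2\leq a^2\}$ if $G\leq1$, and $\cG=\emptyset$ otherwise. Define
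\begin{gather*}
F^\circ=F\,1_{\{|F|\leq a,\;Y_0\in\cG,\;Y_1\in\cG\}},\qquad F^\bullet=F-F^\circ,\\
V=F^\circ-\EE_{Y_1}F^\circ,\qquad M=F^\bullet-\EE_{Y_0}F^\bullet,\qquad\tilde\chi(y)=\chi(y)-\EE_yF^\bullet .
\end{gather*}
Substituting $\EE_yF^\circ=2\chi(y)-\EE_yF^\bullet$ shows that, $\PP$-almost surely,
\begin{equation}\label{eq:split}
R=V+M+\tilde\chi(Y_1)-\tilde\chi(Y_0).
\end{equation}
Here $\EE_yM=0$. Since $F^\circ$ is invariant under time reversal, $\check\EE_yV=0$. Furthermore $|V|\leq2a$, and $V=0$ if $Y_1\notin\cG$. For $G\leq1$, Markov's inequality gives $\PP(F^\bullet\neq0)\leq CG^k$ for every $k$. Hence, for all $G$,
\begin{equation}\label{eq:sizes}
\|V\|_r\leq CG,\qquad\|F^\bullet\|_r+\|M\|_r\leq C\min\{G,G^3\}.
\end{equation}

\begin{lemma}\label{lem:absorb}
For a suitable absolute $a>0$ there are measurable maps $\kappa(\omega,z)\in[-\frac12,\frac12]$ and $T(\omega,z)\in\R^d$ with the following properties.
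\begin{enumerate}[label=(\roman*)]
\item $T(\omega,\cdot)$ pushes $\sN$ forward to $(1+\kappa(\omega,\cdot))\sN$, and $\check\EE_y\kappa(\cdot,z)=0$ for all $y,z$.
\item If $\omega$ ends at $y$, then $\EE_y[\kappa(\omega,Z^-)(Z^--M)]=V(\omega)$. Here $Z^-$ and $M$ refer to a new segment with law $\PP_y$.
\item Under $\PP\otimes\sN$ one has $\|\kappa\|_r\leq CG$ and $\|T-z-V\|_r\leq CG^2$.
\end{enumerate}
If $G>1$ then $V=0$, $\kappa=0$ and $T(\omega,z)=z$.
\end{lemma}
\begin{proof}
Fix a smooth $\varphi:\R\to[0,1]$ supported in $[-\frac18,\frac18]$ with $\varphi(0)=1$. For $|w|\leq4a$ put
\[
J_w(z)=\varphi(\langle w,z\rangle)w,\qquad
\kappa_w(z)=\langle z,J_w\rangle-\operatorname{div}J_w=\langle w,z\rangle\varphi(\langle w,z\rangle)-|w|^2\varphi'(\langle w,z\rangle).
\]
For small $a$ we have $|\kappa_w|\leq\frac14$, and $w\mapsto\kappa_w$ is $C$-Lipschitz into $L^r(\sN)$ with $\kappa_0=0$. Gaussian integration by parts gives $E\kappa_w(z)=0$ and $E[z\kappa_w(z)]=EJ_w(z)$.

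\textit{Step i)} For $y\in\cG$ let $\sigma(y)=(\EE_y|F^\bullet|^2)^{1/2}\leq a$ and
\[
\Psi_y(w)=\EE_y[\kappa_w(Z^-)(Z^--M)]=w\,E\varphi(\langle w,z\rangle)-\EE_y[\kappa_w(Z^-)F^\bullet].
\]
The map $w\mapsto w-\Psi_y(w)$ vanishes at $0$. On $\{|w|\leq\delta\}$ its Lipschitz constant is at most $C(\delta+\sigma(y))$. Choose $a$ so that this is at most $\frac12$ for $\delta=4a$. By the contraction principle, for $|v|\leq2a$ the equation $\Psi_y(w)=v$ has a unique solution with $|w|\leq4a$. It depends measurably on $(y,v)$, and
\begin{equation}\label{eq:w}
|w|\leq2|v|,\qquad|w-v|\leq C|v|(|v|+\sigma(y)).
\end{equation}
For a segment $\omega$ ending at $y\in\cG$, let $w(\omega)$ be the solution for $v=V(\omega)$. If $y\notin\cG$, put $w(\omega)=0$. Define
\[
\kappa(\omega,z)=\kappa_{w(\omega)}(z)-\check\EE_y\kappa_{w(\cdot)}(z),\qquad
J(\omega,z)=J_{w(\omega)}(z)-\check\EE_yJ_{w(\cdot)}(z).
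\]
Then $|\kappa|\leq\frac12$, $\check\EE_y\kappa=0$ and $\|\kappa\|_r\leq CG$. Property (ii) follows from $\check\EE_yV=0$. Moreover $|J_w(z)-w|\leq C|w||\langle w,z\rangle|$. Together with \eqref{eq:sizes}, \eqref{eq:w} and $\check\EE_yV=0$, this gives $\|J-V\|_r\leq CG^2$.

\textit{Step ii)} We construct $T$ by Moser's method \cite{Mos}. Fix $\omega$. Since $\kappa\sN=-\operatorname{div}(J\sN)$, the measures $(1+t\kappa)\sN$, $t\in[0,1]$, solve the continuity equation with velocity $J/(1+t\kappa)$. This field is bounded and Lipschitz in $z$. Its flow $T_t$ therefore pushes $\sN$ to $(1+t\kappa)\sN$, and we take $T=T_1$. Then
\[
T(z)-z-V=\int_0^1\frac{J-V-t\kappa V}{1+t\kappa}(T_tz)\,dt .
\]
The law of $(\omega,T_tz)$ is at most $\frac32\,\PP\otimes\sN$. The right side thus has norm at most $C(\|J-V\|_r+\|\kappa V\|_r)\leq CG^2$.
\end{proof}

We can now define the coupling. Let $\omega^0\sim\PP$. Let $x_0$ have the law of $\xi$, be coupled in any prescribed way with the midpoint of $\omega^0$, and be conditionally independent of $\omega^0$ given that midpoint. Put $\cF_n=\sigma(x_0,\omega^0,z_1,\omega^1,\dots,z_n,\omega^n)$. Given $\cF_n$, with $\omega^n$ ending at $y$, draw a fresh $z_{n+1}\sim\sN$ and then draw
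\[
\omega^{n+1}\sim\PP_y\big(\,\cdot\;\big|\,Z^-=T(\omega^n,z_{n+1})\big).
\]
Given $\cF_n$, the law of $\omega^{n+1}$ is
\begin{equation}\label{eq:kernel}
(1+\kappa(\omega^n,Z^-))\,\PP_y .
\end{equation}
Since $\check\EE_y\kappa=0$, the sequence $(\omega^n)$ is a stationary Markov chain with marginal law $\PP$.

Concatenate the segments into a path $(Y_t)_{t\geq0}$ and put $y_n=Y_{n+1/2}$, so that $y_n\sim\pi$. Write $R_n=R(\omega^n)$, and similarly for other functions of a segment. By construction $Z^+_0,z_1,Z^+_1,z_2,\dots$ are independent standard Gaussians, independent of $x_0$. Therefore
\[
x_{n+1}=x_n-g(x_n)+Z_n^++z_{n+1}
\]
is a realisation of ULA.

\begin{prop}\label{prop:recursion}
Let $s_n=\chi(Y_n)+I_n^--F_n^\bullet$ and $e_n=x_n-y_n-s_n$. Then $\|s_n\|_r\leq CG$ and
\[
e_{n+1}=e_n-(g(x_n)-g(y_n))+\eta_{n+1},
\]
where $\eta_{n+1}$ is $\cF_{n+1}$-measurable, $E[\eta_{n+1}|\cF_n]=0$ and $\|\eta_{n+1}\|_r\leq C\min\{G,G^2\}$.
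\end{prop}
\begin{proof}
One has $y_{n+1}=y_n-I_n^+-I_{n+1}^-+Z_n^++Z_{n+1}^-$ and $I_n^+=R_n-I_n^-+g(y_n)$. Hence
\[
x_{n+1}-y_{n+1}=x_n-y_n-(g(x_n)-g(y_n))+R_n+I_{n+1}^--I_n^-+z_{n+1}-Z_{n+1}^- .
\]
Insert \eqref{eq:split} and note that $s_n=\tilde\chi(Y_n)+I_n^--M_n$. This gives the recursion with
\[
\eta_{n+1}=V_n+z_{n+1}-Z_{n+1}^-+M_{n+1}.
\]
By \eqref{eq:kernel} and Lemma \ref{lem:absorb}(ii), $E[Z_{n+1}^--M_{n+1}|\cF_n]=V_n$, so $\eta_{n+1}$ is conditionally centred. The norm bounds follow from Lemmas \ref{lem:moments}, \ref{lem:corrector} and \ref{lem:absorb} and from \eqref{eq:sizes}.
\end{proof}

The gradient step is not a contraction. The next lemma bounds its expansion by a quantity that does not involve the algorithm. Put $\theta=1-\mu$.

\begin{lemma}\label{lem:step}
If $x=y+s+e$, then
\[
|e-(g(x)-g(y))+\mu s|^2\leq\theta^2|e|^2+D_y(4s)+2\Omega_y(32\Gamma(y)).
\]
\end{lemma}
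\begin{proof}
Let $q=g(x)-g(y)-\mu(x-y)$, so that the left side is $|\theta e-q|^2$. The convex function $U-\frac\mu2|\cdot|^2$ has Bregman divergence $\tilde D_y(v)=D_y(v)-\frac\mu2|v|^2$. Apply Lemma \ref{lem:convex}(i) to this function with $v=s+q/\theta$, and then use convexity of $\tilde D_y$:
\begin{align*}
|\theta e-q|^2&\leq\theta^2|e|^2-|q|^2+2\theta\tilde D_y(s+q/\theta)\\
&\leq\theta^2|e|^2+D_y(4s)-|q|^2+\tfrac{3\theta}2\tilde D_y\big(\tfrac{4q}{3\theta}\big).
\end{align*}
By Lemma \ref{lem:convex}(ii) and $(L-\mu)/\theta\leq\frac12$, the last term is at most $4\Gamma(y)|q|+\frac23|q|^2$. If $|q|\geq12\Gamma(y)$, it is absorbed by $-|q|^2$. Otherwise $|4q/(3\theta)|\leq32\Gamma(y)$, and it is at most $2\Omega_y(32\Gamma(y))$.
\end{proof}

Set
\[
\cD_n=D_{y_n}(4s_n)+2\Omega_{y_n}(32\Gamma(y_n)).
\]
This is a stationary sequence, and $\|\cD_n\|_r\leq CG^2$ by Lemma \ref{lem:convex}(ii). For the rest of this section let $G\leq1$ and $N=\lceil G^{-2}\rceil$. We show that the sum of $N$ consecutive terms obeys the same bound as a single term.

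\begin{lemma}\label{lem:window}
Let $\Lambda^*=\max_{1\leq n\leq N}\Lambda_n$ and $\hat y_n=Y_n+Z_n^-$. Then $\|\Lambda^*\|_r\leq CG$. Moreover, for $K\geq1$ the sum
\[
S_K=\sum_{n=1}^N\Omega_{\hat y_n}(K\Gamma(Y_n))
\]
satisfies $\|S_K\|_r\leq CK^4G^2$.
\end{lemma}
\begin{proof}
\textit{Step i)} The increment $Y_{n+1}-Y_n$ differs from the Gaussian $z_n+Z_n^+$ by a term of norm at most $CG$. By Doob's inequality and \eqref{eq:norm},
\[
L\Big\|\max_{1\leq n\leq N}|Y_n-Y_1|\Big\|_r\leq CL(\sqrt{Nd}+NG)\leq CG.
\]
Also $\|\max_{n\leq N}\varrho_n\|_r\leq CN^{1/r}G^2\leq CG$. This proves the first claim.

\textit{Step ii)} We show that $\|\sum_{n=1}^N\Theta(Y_n)\|_r\leq C$, using the decomposition of Lemma \ref{lem:fb}. By \eqref{eq:kernel} and the Markov property,
\begin{align*}
E[H^f_n|\cF_{n-1}]&=\EE_{Y_n}[\kappa(\omega^{n-1},Z^-)H^f],\\
E[H^b_n|\omega^{n+1},\omega^{n+2},\dots]&=\check\EE_{Y_{n+1}}[\kappa(\cdot,Z_{n+1}^-)H^b].
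\end{align*}
By Jensen's and H\"older's inequalities, both have norm at most $\|\kappa\|_{2r}\cdot CG\leq CG^2$. After subtracting them we are left with forward and backward martingale differences of norm at most $CG$. Burkholder's inequality gives
\[
\Big\|\sum_{n=1}^N\Theta(Y_n)\Big\|_r\leq C(\sqrt NG+NG^2)\leq C.
\]

\textit{Step iii)} For a nonnegative adapted sequence $(a_n)$ one has, by \cite[Section 21]{Bur},
\[
\Big\|\sum a_n\Big\|_r\leq C\Big\|\sum E[a_n|\cF_{n-1}]\Big\|_r+C\|\max a_n\|_r .
\]
Take for $a_n$ the terms of $S_K$. Since $\hat y_n=y_n+I_n^-$, we have $\Gamma(\hat y_n)\leq2\Lambda_n$, so $a_n\leq CK^2(\Lambda^*)^2$. The point $Y_n$ is $\cF_{n-1}$-measurable, and the conditional law of $Z_n^-$ is at most $\frac32\sN$. Lemma \ref{lem:convex}(iv) therefore gives
\[
\sum_{n=1}^NE[a_n|\cF_{n-1}]\leq CK^2(\Lambda^*)^2\sum_{n=1}^N\Theta(Y_n)+CNK^4(\Lambda^*)^4 .
\]
The claim follows from Steps i) and ii) and H\"older's inequality.
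\end{proof}

\begin{prop}\label{prop:bregman}
If $G\leq1$, then $\|\sum_{n=1}^N\cD_n\|_r\leq CG^2$.
\end{prop}
\begin{proof}
Move the base point from $y_n$ to $\hat y_n$ by Lemma \ref{lem:convex}(iii), and separate $\chi(Y_n)$ from the rest of $s_n$ by convexity. This gives
\[
\cD_n\leq\sum_\pm D_{\hat y_n}(\pm8\chi(Y_n))+5\,\Omega_{\hat y_n}(33\Lambda_n+8|F_n^\bullet|).
\]
Since $\varrho\leq G+\varrho^2/G$, the last radius is at most $66\Gamma(Y_n)+33\varrho_n^2/G+8|F_n^\bullet|$. The final two terms here have norm at most $CG^3$. By Lemma \ref{lem:convex}(ii), removing them changes $\Omega_{\hat y_n}$ by at most $CG^4$ in norm. The $\Omega$ terms thus contribute at most $5\|S_{66}\|_r+CNG^4\leq CG^2$ to the sum.

It remains to treat the terms containing $\chi$. Fix a sign. Those with $|\chi(Y_n)|\leq\Gamma(Y_n)$ sum to at most $S_8$. For $j\geq1$ let $E_j=\{2^{j-1}\Gamma<|\chi|\leq2^j\Gamma\}$ and
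\[
\Sigma_j=\sum_{n=1}^ND_{\hat y_n}(\pm8\chi(Y_n))\,1_{E_j}(Y_n).
\]
On the one hand $\Sigma_j\leq S_{2^{j+3}}$, so $\|\Sigma_j\|_{2r}\leq C2^{4j}G^2$. On the other hand $(Y_n,Z_n^-)$ has law $\pi\otimes\sN$. By Lemma \ref{lem:convex}(v), \eqref{eq:tail} and Lemma \ref{lem:fb}, for every $k$,
\[
E[\Sigma_j/\Lambda^*]\leq C2^jN\,\pi(|\chi|^21_{E_j})\leq C2^{-jk}NG^3\leq C2^{-jk}G.
\]
The Cauchy--Schwarz inequality gives $(E\Sigma_j^{1/2})^2\leq E\Lambda^*\,E[\Sigma_j/\Lambda^*]\leq C2^{-jk}G^2$. Interpolating between the exponents $1/2$ and $2r$ by H\"older's inequality, with $\vartheta=1/(4r-1)$, we obtain
\[
\|\Sigma_j\|_r\leq(C2^{-jk}G^2)^\vartheta(C2^{4j}G^2)^{1-\vartheta}.
\]
For $k\geq5/\vartheta$ this is at most $C2^{-j}G^2$, and we may sum over $j$.
\end{proof}

\section{Proofs of Theorems \ref{th:upper} and \ref{th:lower}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:upper}]
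Let $r=\max\{p,2\}$, $\sB=\sB(G)$ and $\Phi(e)=(|e|^2+\sB^2)^{1/2}$. The function $\Phi$ is convex and $1$-Lipschitz, and its Hessian is at most $1/\sB$. Put $\bar e_n=e_n-(g(x_n)-g(y_n))$. Lemma \ref{lem:step} gives
\[
\Phi(\bar e_n)\leq\Phi(\theta e_n)+\frac{\cD_n}{2\sB}+\mu|s_n|\leq\theta\Phi(e_n)+\mu\sB+\frac{\cD_n}{2\sB}+\mu|s_n|.
\]
By Proposition \ref{prop:recursion}, $e_{n+1}=\bar e_n+\eta_{n+1}$. Taylor's formula and iteration yield
\begin{equation}\label{eq:iter}
\Phi(e_n)\leq\theta^n\Phi(e_0)+\sum_{i<n}\theta^{n-1-i}\Big(\mu\sB+\mu|s_i|+\frac{\cD_i+|\eta_{i+1}|^2}{2\sB}+\langle\nabla\Phi(\bar e_i),\eta_{i+1}\rangle\Big).
\end{equation}
We claim that the sum has $L^r$ norm at most $C\sB$. By \eqref{eq:norm} we have $G\leq\sB$, so $\|s_i\|_r\leq C\sB$. Also $\|\eta_i\|_{2r}\leq C\sqrt\mu\,\sB$. These bounds handle the first two terms and the term $|\eta_{i+1}|^2$. The last terms are martingale differences bounded by $|\eta_{i+1}|$, so by Burkholder's inequality they also contribute at most $C\sB$.

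It remains to show that $\|\sum_{i<n}\theta^{n-1-i}\cD_i\|_r\leq C\sB^2$. If $G>1$, this follows from $\|\cD_i\|_r\leq CG^2$. If $G\leq1$, split the indices into blocks of at most $N$ consecutive terms, counting back from $n-1$. Since $\mu N\leq2$, stationarity and Proposition \ref{prop:bregman} give the bound
\[
\frac{CG^2}{1-\theta^N}\leq\frac{CG^2}{\mu N}\leq\frac{CG^4}\mu=C\sB^2 .
\]

As $x_n-y_n=e_n+s_n$, we deduce from \eqref{eq:iter} that
\[
|x_n-y_n|\leq\theta^n|x_0-y_0|+\mathcal R_n,\qquad\|\mathcal R_n\|_r\leq C\sB.
\]
Choose the coupling of $x_0$ and $y_0$ optimal for $W_p$, recall that $y_n\sim\pi$, and undo the scaling of Section \ref{sec:setup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We work with $\gamma=\beta=1$, so that $2\mu\leq L\leq\frac12$. Write $x=(u,v,x')\in\R\times\R\times\R^{d-2}$ and $g=(g_u,g_v,g')$. Put
\[
b_*=\tfrac1{300}\max\{m,\sqrt{Ld}\,1_{\{d\geq d_0\}}\}.
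\]

\textit{Step i) Embedding a planar potential.} Let $0<b\leq b_*$. Let $\phi:\R^2\to[0,\infty)$ be convex and $5b$-Lipschitz, with $\phi(0)\leq3$. If $b\leq m/300$, take
\[
U=\tfrac\mu2|x|^2+\phi(u,v),\qquad\cO=\R^d,\qquad\zeta=1.
\]
Then $|g|\leq10b+\mu|x-x^*|$, so \textbf{A}\ref{A2} holds. Otherwise $d\geq d_0$ and $b\leq\sqrt{Ld}/300$. In this case put $r_0=\frac14\sqrt{d/\mu}$ and $b'=\frac1{64}\sqrt{\mu d}$, and take
\[
U=\tfrac\mu2|x|^2+\big(\phi(u,v)+b'(|x'|-r_0)\big)_+,\qquad\cO=\{|x'|>r_0\},\qquad\zeta=\zeta_0(|x'|/r_0).
\]
Here $\zeta_0$ is a fixed smooth function with values in $[0,1]$, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. The positive part in $U$ is convex and $\bar b$-Lipschitz, with $\bar b=5b+b'$. For large $d_0$ it vanishes when $|x|\leq d/(512\bar b)$. Hence $x^*=0$ and $|g(x)|\leq(\mu+512\bar b^2/d)|x|\leq L|x|$, so \textbf{A}\ref{A2} holds again.

In both cases \textbf{A}\ref{A1} holds, and almost everywhere
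\[
(g_u,g_v)=\mu(u,v)+\iota(x)\nabla\phi(u,v),\qquad\iota\in\{0,1\},\qquad\iota=1\text{ on }\cO.
\]
As $g(x)-\mu x$ is bounded, ULA has an invariant law $\nu$ by the Foster--Lyapunov criterion \cite{MT}, and $\nu$ has a density. Solving the linear part of the recursion represents $\nu$ as the law of a sum of two terms. The first is $N(0,\sigma^2I)$ with $1/\mu\leq\sigma^2\leq2/\mu$. The second has its three blocks bounded by $\sup|\partial_u\phi|/\mu$, $\sup|\partial_v\phi|/\mu$ and $\frac1{64}\sqrt{d/\mu}$. In particular $\nu$ has all moments, and $\nu(\zeta=1)\geq0.9$ if $d_0$ is large. Integration by parts under $\pi$ and invariance of $\nu$ give
\begin{equation}\label{eq:virial}
\pi(ug_u)=\pi(vg_v)=1,\qquad\nu(g_v)=0,\qquad\nu(ug_u)=1+\tfrac12\nu(g_u^2).
\end{equation}

\textit{Step ii) For $200\leq b\leq b_*$ one can achieve $W_1(\pi,\nu)\geq cb/\sqrt\mu$.} Take
\[
\phi=b|u|+b\big(\tfrac12|u|+\sqrt\mu\,v\big)_+ .
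\]
Then $ug_u\geq\iota b|u|$ and $vg_v\geq\mu v^2-\frac12\iota b|u|$. By \eqref{eq:virial}, $\pi(v^2)\leq3/(2\mu)$.

If $x\in\cO$ and $|u|\leq b/4$, then $|u-g_u|\geq3b/4$, so the next iterate has $|u|>b/4$ with probability at least $\frac12$. Thus $P=\nu(|u|>b/4)$ satisfies $P\geq\frac12(0.9-P)$, that is, $P\geq0.3$. The set $\cO\cap\{|u|>b/4\}$ therefore has $\nu$-measure at least $0.2$. At each of its points either $|v|>b/(8\sqrt\mu)$ or $g_v-\mu v=b\sqrt\mu$, so one of these two events has measure at least $0.1$. Since $g_v-\mu v\geq0$ and $\nu(g_v)=0$, either alternative gives $\nu(|v|)\geq b/(80\sqrt\mu)$. Hence
\[
W_1(\pi,\nu)\geq\nu(|v|)-\pi(|v|)\geq\frac b{160\sqrt\mu}.
\]

\textit{Step iii) For $\sqrt{C_0\mu}\leq b\leq\min\{1,b_*\}$, with $C_0\geq1$ absolute, one can achieve $W_1(\pi,\nu)\geq cb^2/\sqrt\mu$.} We use the coordinates $s=bu$ and $t=\sqrt\mu\,v$. We choose absolute constants $t_0$, $K$, $\alpha$ and $C_0$ in this order. Below, $C$ is independent of these choices, while $C'$ may depend on $t_0$, $K$ and $\alpha$.

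Let $w(s)=K^2w_0(s/K)$, where $w_0$ is smooth and even, equals $s^2/2$ on $[-1,1]$ and is constant outside $[-2,2]$. Let $\Xi_\tau$ be the flow of the vector field $w'$. Put
\[
q_0(s)=|s|+\sqrt{1+s^2},\qquad q_\tau=q_0\circ\Xi_{-\tau}-\log\Xi_{-\tau}'.
\]
The flow transports $e^{-q_0}$ to $e^{-q_\tau}$, so $\partial_\tau q_\tau=w''-w'q_\tau'$. Let $\rho:\R\to[0,1]$ be smooth and compactly supported, with $\rho=1$ on $[-t_0,t_0]$. Define
\[
\phi=q_{\tau(t)}(s)+\sqrt{1+t^2},\qquad\tau(t)=\alpha\int_0^t\rho .
\]
On each half-plane $\pm s\geq0$, the perturbation $q_{\tau(t)}(s)-q_0(s)$ is smooth, and its derivatives up to order two are $O(\alpha)$. It vanishes for $|s|\geq2K$, and its $t$-derivative has compact support. For small $\alpha$, the Hessian of $\phi$ is therefore positive definite on both half-planes, and $\partial_s\phi$ jumps upwards at $s=0$. So $\phi$ is convex. For small $\alpha$ it is also nonnegative, with $\frac12\leq\operatorname{sign}(s)\partial_s\phi\leq3$ and $|\partial_t\phi|\leq2$. Thus Step i) applies. Furthermore
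\begin{equation}\label{eq:cancel}
\partial_t\phi=\alpha\rho(t)(w''-w'\partial_s\phi)+\frac t{\sqrt{1+t^2}},
\end{equation}
which is a Lipschitz function of $(s,t)$ because $w'(0)=0$.

By the representation of $\nu$ in Step i), we can choose $t_0$ so that $\nu(\zeta\rho)\geq0.8$. The same representation bounds the $L^4(\nu)$ norms of $g_u$, $g_v$ and $g'$ by $Cb$, $C\sqrt\mu$ and $C\sqrt{\mu d}$. Let $\ell$ be smooth, with $\ell'$ compactly supported and equal to $1$ on the support of $\rho$. Consider the test function
\[
f=\zeta\,\big[\ell(t)+\alpha\mu b^{-2}\rho(t)w(s)\big].
\]
It is supported in $\cO$, where $\cA=\Delta-\langle g,\nabla\rangle$ acts on functions of $(s,t)$ as
\[
b^2\partial_s^2-(\mu s+b^2\partial_s\phi)\partial_s+\mu\partial_t^2-\mu(t+\partial_t\phi)\partial_t .
\]
By \eqref{eq:cancel}, the two terms $\pm\alpha\mu\zeta\rho(w''-w'\partial_s\phi)$ in $\cA f$ cancel. This leaves $\cA f=\mu f_1+\alpha\mu^2b^{-2}f_2$, where
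\begin{align*}
f_1&=\zeta\big[\ell''-(t+t/\sqrt{1+t^2})\ell'\big]+\ell\,\mu^{-1}\cA\zeta,\\
f_2&=\zeta\big[w(\rho''-(t+\partial_t\phi)\rho')-\rho sw'\big]+\rho w\,\mu^{-1}\cA\zeta .
\end{align*}
If $\zeta\not\equiv1$, then $r_0^{-2}=16\mu/d$ and $b'/r_0=\mu/16$. So $\mu^{-1}\cA\zeta$ is a function of $|x'|/r_0$ that is bounded and Lipschitz uniformly in $d$. Hence $f_1$ is $C'\sqrt\mu$-Lipschitz in $x$, and $f_2$ is $C'b$-Lipschitz in $x$. Since $\pi(\cA f)=0$ and $\sqrt\mu\leq b$, we obtain
\begin{equation}\label{eq:dual}
|\nu(\cA f)|\leq C'\mu^{3/2}\,W_1(\pi,\nu).
\end{equation}

Let $Qh(x)=(e^\Delta h)(x-g(x))$ be the transition operator of ULA, and put $\epsilon_h=Qh-h-\cA h$. By invariance, $\nu(\cA f)=-\nu(\epsilon_f)$. Taylor's formula gives, for some $\bar x$ between $x$ and $x-g(x)$,
\begin{equation}\label{eq:taylor}
\big|\epsilon_h-\tfrac12\langle g,\nabla^2h(\bar x)g\rangle\big|\leq\|\nabla\Delta h\|_\infty|g|+\|\Delta^2h\|_\infty .
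\end{equation}
If $h$ depends on a single block of coordinates, only that block of $g$ appears. For $h\in\{\zeta,\ell,\rho\}$ we deduce that $\|Qh-h\|_{L^2(\nu)}\leq C'\mu$ and $\nu(|\epsilon_h|)\leq C'\mu^2$. Similarly $\|Qw-w\|_{L^2(\nu)}\leq C'b^2$. The blocks receive independent noise, so for $h_1,h_2$ depending on different blocks,
\[
\epsilon_{h_1h_2}=h_1\epsilon_{h_2}+h_2\epsilon_{h_1}+(Qh_1-h_1)(Qh_2-h_2).
\]
It follows that
\begin{equation}\label{eq:main}
\nu(\epsilon_f)\geq\alpha\mu b^{-2}\nu(\zeta\rho\,\epsilon_w)-C'\mu^2 .
\end{equation}

By \eqref{eq:taylor}, $\epsilon_w\geq\frac12b^2g_u^2w''(\bar s)-C(b^3|g_u|+b^4)/K$ for some $\bar s$ between $s$ and $s-bg_u$. Everywhere $w''\geq-C$. On $\cO\cap\{|s|\leq K/2\}$ we have $|g_u|\geq b/2$, and $w''(\bar s)=1$ provided $K\geq8$. Moreover $ug_u\geq\frac12|s|1_\cO$, so \eqref{eq:virial} gives $\nu(\cO\cap\{|s|>K/2\})\leq C/K$. By the Cauchy--Schwarz inequality, for large $K$,
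\[
\nu(\zeta\rho\,\epsilon_w)\geq b^4\Big(\frac{0.8}8-\frac C{\sqrt K}\Big)\geq\frac{b^4}{16}.
\]
With \eqref{eq:dual} and \eqref{eq:main}, this gives $C'\mu^{3/2}W_1(\pi,\nu)\geq\alpha\mu b^2/16-C'\mu^2$. The claim follows for large $C_0$.

\textit{Step iv) Conclusion.} For $U=\frac\mu2|x|^2$ the invariant law is Gaussian with variance $1/(\mu(1-\mu/2))$ in each coordinate. Testing with $|u|$ gives $W_1(\pi,\nu)\geq c\mu/\sqrt\mu$. If $b_*\geq200$, apply Step ii) with $b=b_*$. If $b_*<200$, put $b=\min\{b_*,1\}$, and use Step iii) when $b^2\geq C_0\mu$ and the Gaussian example otherwise. In all cases some admissible potential satisfies
\[
\sqrt\mu\,W_1(\pi,\nu)\geq c\max\{\mu,\min\{b_*,b_*^2\}\}.
\]
Since $G_-\leq C\max\{b_*,\sqrt\mu\}$, the theorem follows.
\end{proof}

\section{Examples}
\subsection{Composite potentials}
Let $\beta=1$ and $U=U_1+U_2$. Suppose that $U_1$ is $\mu$-strongly convex with $L$-Lipschitz gradient, and that $U_2$ is convex and $\lambda$-Lipschitz. Then $|\nabla U_1(x^*)|\leq\lambda$, so \textbf{A}\ref{A2} holds with $m=2\lambda$. For $\varepsilon\in(0,1]$ take $\gamma=c_p\varepsilon/G^2$, with $c_p$ small and depending only on $p$. Theorem \ref{th:upper} gives $\sqrt\mu\,W_p(\pi_1,\mathcal L(x_n))\leq\varepsilon$ after
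\[
n=O_p\Big(\frac1\varepsilon\Big(\frac{\lambda^2}\mu+\frac{L^2d}{\mu^2}\Big)\log\Big(2+\frac{\sqrt\mu\,W_p(\pi_1,\mathcal L(\xi))}\varepsilon\Big)\Big)
\]
iterations. Each iteration uses one subgradient and no proximal map. This covers $\ell^1$ and total variation penalties, whose discontinuity sets are unbounded and so are excluded from \eqref{eq:JS}.

\subsection{Bayesian inference with a Laplacian likelihood}
Consider a Gaussian prior $N(x_{\rm pr},\Sigma)$ on $\R^d$ and observations $o_1,\dots,o_k$ with likelihood proportional to $e^{-|o_i-x|/b}$. The posterior has potential
\[
U(x)=\frac1b\sum_{i=1}^k|o_i-x|+\frac12\langle x-x_{\rm pr},\Sigma^{-1}(x-x_{\rm pr})\rangle .
\]
For $d\geq2$ the gradient is not piecewise Lipschitz, and \cite{JS} obtains order $1/4$ for this model. It is a composite potential with $\lambda=k/b$, where $\mu$ and $L$ are the extreme eigenvalues of $\Sigma^{-1}$. For $\gamma\leq1/(2L)$ the bias in every $W_p$ is therefore at most
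\[
\frac{C_p\gamma}{\sqrt\mu}\Big(\frac{2k}b+L\sqrt{\frac d\mu}\Big)^2 .
\]

\begin{thebibliography}{99}
\bibitem{BJ} O. Bencheikh and B. Jourdain. Convergence in total variation of the Euler--Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise. arXiv:2005.09354, 2020.
\bibitem{Bur} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1, 1973.
\bibitem{CCLZ} F. Chen, S. Chewi, J. Lu and M. S. Zhang. Sharp dimensional analysis of midpoint methods for Langevin sampling. arXiv:2610.06308, 2026.
\bibitem{DMM} A. Durmus, S. Majewski and B. Miasojedow. Analysis of Langevin Monte Carlo via convex optimization. \emph{J. Mach. Learn. Res.} 20, 2019.
\bibitem{DM} A. Durmus and \'E. Moulines. High-dimensional Bayesian inference via the unadjusted Langevin algorithm. \emph{Bernoulli} 25, 2019.
\bibitem{FH} L. Fr\"uhwirth and A. Habring. Ergodicity of Langevin dynamics and its discretizations for non-smooth potentials. arXiv:2411.12051, 2024.
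\bibitem{Gor} M. I. Gordin. The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188, 1969.
\bibitem{JLMS} T. Johnston, I. Lytras, N. Makras and S. Sabanis. The performance of the unadjusted Langevin algorithm without smoothness assumptions. \emph{Trans. Mach. Learn. Res.}, 2025.
\bibitem{JS} T. Johnston and S. Sabanis. Convergence of the unadjusted Langevin algorithm for discontinuous gradients. arXiv:2312.01950, 2023.
\bibitem{KV} C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104, 1986.
\bibitem{Leh} J. Lehec. The Langevin Monte Carlo algorithm in the non-smooth log-concave case. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 1988.
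\bibitem{LMS} I. Lytras, N. Makras and S. Sabanis. The tamed subgradient unadjusted Langevin algorithm beyond convexity. arXiv:2608.06283, 2026.
\bibitem{MT} S. Meyn and R. L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Second edition, Cambridge University Press, 2009.
\bibitem{Mos} J. Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} 120, 1965.
\bibitem{MY} T. M\"uller-Gronbach and L. Yaroslavtseva. Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem{PaW} D. Paulin and P. A. Whalley. Theoretical guarantees for stochastic gradient sampling methods via Gaussian convolution inequalities. arXiv:2604.24632, 2026.
\bibitem{PW} F. Pedrotti and P. A. Whalley. Wasserstein mixing time of the unadjusted Langevin algorithm. arXiv:2608.02430, 2026.
\bibitem{XZ1} Y. Xin and Z. Zhang. Poisson-corrector complexity bounds for Moreau--Yosida unadjusted Langevin sampling. arXiv:2609.12594, 2026.
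\bibitem{XZ2} Y. Xin and Z. Zhang. Near-linear accuracy bounds for Moreau--Yosida unadjusted Langevin sampling. arXiv:2609.40193, 2026.
\bibitem{Zh} X. Zhang. Strong solutions of SDEs with singular drift and Sobolev diffusion coefficients. \emph{Stochastic Process. Appl.} 115, 2005.
\end{thebibliography}
\end{document}
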